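\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vfi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\arc}{\boxplus_{\lambda}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{rmq}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}

\title[A scalar equation for rectangular infinite divisibility]
{A scalar equation for rectangular free infinite divisibility:
short proofs of the classification and of the matricial model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L54, 60B20, 60E07, 60F05}
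\keywords{Random matrices, rectangular free convolution, infinitely divisible
distributions, Bercovici-Pata bijection}

\begin{document}
\maketitle

\begin{abstract}
Benaych-Georges classified the infinitely divisible laws of the rectangular free
convolution $\arc$, matched them with the symmetric classical ones by a bijection
which respects limit theorems, and realized this bijection with random matrices.
We give a short proof of these three results, for every $\la\in[0,1]$ and without
moment assumptions. It rests on one monotone equation for a real number in $[0,1]$.
A $k$-th convolution power solves this equation up to an error $2/k$, and a sum of
independent rank-one matrices solves it up to an error which vanishes as the
dimension grows.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix $\la\in[0,1]$. The rectangular free convolution $\arc$, introduced in
\cite{BG09}, is an operation on symmetric probability measures on $\R$. It
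describes the singular values of a sum of two large independent bi-unitarily
invariant matrices whose dimensions have ratio $\la$, and it is linearized by the
rectangular $R$-transform $\mu\mapsto C_\mu$. The main result of Benaych-Georges in
\cite{BG07} has three parts. First, the $\arc$-infinitely divisible laws are
parametrized by the finite positive symmetric measures $G$, through
\begin{equation}\label{LK}
C_\mu(z)=z\int_\R\frac{1+t^2}{1-zt^2}\,\ud G(t).
\end{equation}
Second, since the same measures parametrize the symmetric $*$-infinitely divisible
laws, one gets a bijection $\La_\la$. It is a homeomorphism, it turns $*$ into
$\arc$, and for symmetric laws $\nu_n$ and integers $k_n\to\infty$,
$$\nu_n^{*k_n}\to\mu\iff\nu_n^{\arc k_n}\to\La_\la(\mu).$$
Third, $\La_\la(\mu)$ is the limit of the symmetrized singular law of an infinitely
divisible random matrix built from $\mu$. These statements are Theorems
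\ref{thLK}, \ref{thBP} and \ref{thmat} below.

In \cite{BG07}, the first two parts follow the method of Bercovici and Pata
\cite{BP99}. The proof uses uniform inversion of analytic functions in sectors, an
asymptotic expansion of $C_\mu$, a continuity theorem for $C_\mu$, Poisson
integrals, and a construction of the laws from the Gaussian and Poisson cases. The
third part is proved by expanding moments over partitions, with the variance bound
and the removal of the support assumption adapted from \cite{BG05}. The later paper
\cite{BG10} expresses the same laws through the square convolutions $\boxplus$ and
$\boxtimes$, and so gives another way to construct them, once the square theory is
granted.

Here all three parts are read off from the equation
\begin{equation}\label{master}
s=\vfi_G\big(x(1-s)(1-\la s)\big),\qquad\text{where }
\vfi_G(y)=\int_\R\frac{y(1+t^2)}{1+yt^2}\,\ud G(t).
\end{equation}
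The parameter $x$ is positive and the unknown $s$ lies in $[0,1]$. The left side
increases with $s$ and the right side does not, so an approximate solution is close
to the exact one. We show that the number $\int xt^2/(1+xt^2)\,\ud\rho(t)$ is an
approximate solution when $\rho$ is a convolution power, and also when $\rho$ is
the singular law of a sum of rank-one matrices. The only result we take from free
probability is the additivity of $C_\mu$. No statement proved in \cite{BG07} is used.

Several of the ideas are borrowed. The expression of $C_\mu$ through a moment
generating function is in \cite{BG10}. Identity \eqref{power} is a rectangular
version, on the real axis, of the subordination formula for free convolution powers
of Belinschi and Bercovici \cite{BB04}; rectangular subordination appears in
\cite{BBG09}. In the square case, subordination was applied to limit theorems in
\cite{CG08,BWZ18}, and the approximation of convolution powers by infinitely
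divisible laws is studied in \cite{CG20}. Removing one rank-one term from a
resolvent is the method of Marchenko and Pastur \cite{MP67} (see also \cite{PP09}),
and monotone real fixed point equations are customary for the $\eta$-transform of
\cite{TV04}. Hermitian infinitely divisible ensembles are obtained as limits of
rank-one sums in \cite{BGCD12}. What we add is the reduction of the whole theorem
to two estimates, Propositions \ref{prpower} and \ref{prsum}, which hold for
arbitrary symmetric laws and thus make truncation unnecessary.

Section \ref{secprel} contains the notation and the quoted results. In section
\ref{secLK} we prove formula \eqref{LK}, and in section \ref{secBP} we deduce the
properties of $\La_\la$. Section \ref{secmat} treats the matricial model, and
section \ref{secrank} its consequence for Poisson laws.

\section{Preliminaries}\label{secprel}

A \emph{law} is a symmetric probability measure on $\R$, and $\M$ is the set of
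finite positive symmetric measures on $\R$. Convergence of measures is weak
convergence, tested on bounded continuous functions. We put
$$f(w)=\frac{w}{1+w}\quad(w\ge0),\qquad \tau(s)=(1-s)(1-\la s)\quad(0\le s\le1).$$
Note that $\tau$ decreases from $1$ to $0$ and that $\tau(s)\ge1-2s$.

\subsection{Two real transforms}

For $G\in\M$, the function $\vfi_G$ of \eqref{master} is continuous, nondecreasing
and concave on $[0,\infty)$, with $\vfi_G(0)=0$. Hence
\begin{equation}\label{concave}
\theta\vfi_G(y)\le\vfi_G(\theta y)\le\vfi_G(y)\quad(0\le\theta\le1),\qquad
|\vfi_G(y)-\vfi_G(y')|\le\vfi_G(|y-y'|).
\end{equation}
It extends analytically to $\C\setminus(-\infty,0]$, and the right side of
\eqref{LK} is $-\vfi_G(-z)$. For a law $\nu$, let
$$m_\nu(x)=\int f(xt^2)\,\ud\nu(t)\in[0,1)\qquad(x>0).$$
Thus $m_\nu=\vfi_G$ for the measure $G=f(t^2)\nu$. Both integrands are bounded and
continuous in $t$, so weak convergence of measures implies pointwise convergence of
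their transforms. The converse statements are the usual ones for Stieltjes
transforms.

\begin{lem}\label{stieltjes}
\begin{itemize}
\item[(a)] The restriction of $\vfi_G$ (resp. $m_\nu$) to a nonempty open interval
determines $G$ (resp. $\nu$).
\item[(b)] If $\lim_{y\to0}\limsup_n\vfi_{G_n}(y)=0$, then $(G_n)$ is relatively
compact in $\M$.
\item[(c)] If $m_{\nu_n}$ tends pointwise to a function $m$ with $m(0^+)=0$, then
$\nu_n$ tends to a law $\nu$, and $m_\nu=m$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By analyticity, $\vfi_G$ is known on $(0,\infty)$. Near $y=1$,
$$\vfi_G(y)=y\sum_{j\ge0}(1-y)^j\int f(t^2)^j\,\ud G(t).$$
So we know the moments of the image of $G$ by $t\mapsto f(t^2)\in[0,1]$. They
determine this image, hence $G$ by symmetry. In particular $m_\nu$ determines $\nu$
away from $0$, hence $\nu$.

(b) For $y\le1$ we have $\vfi_G(y)\ge yG(\R)$ and
$\vfi_G(y)\ge\frac12G(\{yt^2\ge1\})$. So $(G_n)$ is bounded and tight.

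(c) The sequence is tight because $m_{\nu_n}(x)\ge\frac12\nu_n(\{xt^2\ge1\})$, and
by (a) it has only one limit point.
\end{proof}

\subsection{The rectangular $R$-transform}

For a law $\mu$ and $z\in\C\setminus[0,\infty)$, put
$g(z)=\int(1-zt^2)^{-1}\ud\mu(t)$ and
$H_\mu(z)=z\big(\la g(z)^2+(1-\la)g(z)\big)$. The rectangular $R$-transform is
defined in \cite{BG09}, for small $z$ in sectors around the negative axis, as the
analytic function
$$C_\mu(z)=U\big(z/H_\mu^{-1}(z)-1\big),$$
where $U$ is the local inverse at $0$ of $X\mapsto(1+X)(1+\la X)-1$. We only need
its values $c_\mu(y)=-C_\mu(-y)$ for small $y>0$. Since $g(-x)=1-m_\mu(x)$, we have
$-H_\mu(-x)=h_\mu(x)$ with
$$h_\mu(x)=x\,\tau(m_\mu(x)),$$
and the definition becomes
\begin{equation}\label{defc}
c_\mu(h_\mu(x))=m_\mu(x)\qquad\text{for small }x>0.
\end{equation}
As $x\to0$ we have $0\le xm_\mu'(x)\le m_\mu(x)\to0$, so $h_\mu'(x)\to1$. Thus
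$h_\mu$ is an increasing bijection between two right neighborhoods of $0$, and
\eqref{defc} characterizes $c_\mu$ near $0$. The linearization property
\cite[Theorem 3.12]{BG09} says that for all laws $\mu,\nu$,
\begin{equation}\label{add}
c_{\mu\arc\nu}(y)=c_\mu(y)+c_\nu(y)\qquad\text{for small }y>0.
\end{equation}

\subsection{Classical infinite divisibility}\label{classical}

For $G\in\M$, let
$$\psi_G(\xi)=\int(\cos t\xi-1)\frac{1+t^2}{t^2}\,\ud G(t),$$
the integrand being $-\xi^2/2$ at $t=0$. We use the symmetric case of two
textbook theorems \cite{GK54}.
\begin{itemize}
\item[(i)] The function $e^{\psi_G}$ is the Fourier transform of a law $\mu_G$, and
$G\mapsto\mu_G$ is a homeomorphism from $\M$ onto the set of $*$-infinitely
divisible laws. Clearly $\mu_{G+G'}=\mu_G*\mu_{G'}$.
\item[(ii)] For laws $\nu_n$ and integers $k_n\to\infty$, the sequence
$\nu_n^{*k_n}$ converges if and only if $k_nf(t^2)\nu_n$ converges to some $G\in\M$,
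and its limit is then $\mu_G$.
\end{itemize}
Taking $\nu_k=\mu_{G/k}$, we see in particular that
\begin{equation}\label{dense}
\text{for each $G\in\M$ there are laws $\nu_k$ such that }\ kf(t^2)\nu_k\to G.
\end{equation}

\section{The L\'evy-Khinchine formula}\label{secLK}

\begin{Def}
A law is \emph{$\arc$-infinitely divisible} if, for every $k\ge1$, it is equal to
$\nu^{\arc k}$ for some law $\nu$.
\end{Def}

Fix $G\in\M$ and $x>0$. The function $s\mapsto s-\vfi_G(x\tau(s))$ is continuous on
$[0,1]$, nonpositive at $0$ and equal to $1$ at $1$, and it increases at least as
fast as $s$. So equation \eqref{master} has exactly one solution $s_G(x)\in[0,1)$,
and
\begin{equation}\label{stab}
|s-s_G(x)|\le\big|s-\vfi_G(x\tau(s))\big|\qquad\text{for all }s\in[0,1].
\end{equation}
Moreover $s_G\le\vfi_G$, so $s_G(0^+)=0$. Here is the first of our two estimates.

\begin{propo}\label{prpower}
Let $\nu$ be a law, $k\ge1$ and $G=kf(t^2)\nu$. Then for all $x>0$,
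$$|m_{\nu^{\arc k}}(x)-s_G(x)|\le 2/k.$$
\end{propo}

\begin{proof}
Put $\rho=\nu^{\arc k}$ and $s=m_\rho(x)$, and note that $\vfi_G=km_\nu$. Suppose
first that $x$ is small, and write $y=h_\rho(x)=h_\nu(x')$ with $x'$ small. By
\eqref{defc} and \eqref{add},
$$m_\nu(x')=c_\nu(y)=c_\rho(y)/k=s/k.$$
The equality $h_\rho(x)=h_\nu(x')$ now reads $x\tau(s)=x'\tau(s/k)$. Therefore
\begin{equation}\label{power}
s=\vfi_G\left(\frac{x\tau(s)}{\tau(s/k)}\right),\qquad s=m_\rho(x).
\end{equation}
Since $m_\rho<1$, the argument of $\vfi_G$ is positive for every $x>0$, and both
sides of \eqref{power} are real analytic functions of $x\in(0,\infty)$. So
\eqref{power} holds for all $x>0$.

Apply \eqref{concave} with $\theta=\tau(s/k)\ge1-2/k$. It gives
$\theta s\le\vfi_G(x\tau(s))\le s$, and we conclude by \eqref{stab}.
\end{proof}

Next we check that the solution depends continuously on $G$, and conversely.

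\begin{lem}\label{cont}
\begin{itemize}
\item[(a)] If $G_n\to G$ in $\M$, then $s_{G_n}\to s_G$ pointwise.
\item[(b)] If $s_{G_n}\to m_\rho$ pointwise for some law $\rho$, then $(G_n)$
converges in $\M$.
\end{itemize}
\end{lem}

\begin{proof}
(a) With $y=x\tau(s_G(x))$, inequality \eqref{stab} for $G_n$ gives
$$|s_G(x)-s_{G_n}(x)|\le|\vfi_G(y)-\vfi_{G_n}(y)|\to0.$$

(b) Take $x$ so small that $m_\rho(x)<1/2$. For large $n$ we have
$\tau(s_{G_n}(x))\ge1/4$, hence $\vfi_{G_n}(x/4)\le s_{G_n}(x)$. So
$\limsup_n\vfi_{G_n}(x/4)\le m_\rho(x)$, and $(G_n)$ is relatively compact by Lemma
\ref{stieltjes}(b). By (a), any limit point $G$ satisfies $s_G=m_\rho$, that is,
$\vfi_G\circ h_\rho=m_\rho$. This prescribes $\vfi_G$ near $0$, so $G$ is unique by
Lemma \ref{stieltjes}(a).
\end{proof}

\begin{Th}[L\'evy-Khinchine formula]\label{thLK}
\begin{itemize}
\item[(a)] For each $G\in\M$ there is exactly one law $\rho_G$ whose rectangular
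$R$-transform is given by \eqref{LK}. It satisfies $m_{\rho_G}=s_G$.
\item[(b)] For laws $\nu_n$ and integers $k_n\to\infty$, the sequence
$\nu_n^{\arc k_n}$ converges if and only if $G_n=k_nf(t^2)\nu_n$ converges to some
$G\in\M$, and its limit is then $\rho_G$.
\item[(c)] The map $G\mapsto\rho_G$ is a homeomorphism from $\M$ onto the set of
$\arc$-infinitely divisible laws. This set is closed, and
$\rho_{G+G'}=\rho_G\arc\rho_{G'}$.
\end{itemize}
\end{Th}

\begin{proof}
In the setting of (b), Proposition \ref{prpower} shows that
$m_{\nu_n^{\arc k_n}}-s_{G_n}\to0$. If $G_n\to G$, then $m_{\nu_n^{\arc k_n}}\to s_G$
by Lemma \ref{cont}(a). By Lemma \ref{stieltjes}(c), $\nu_n^{\arc k_n}$ then tends
to a law $\rho_G$ with $m_{\rho_G}=s_G$. In view of \eqref{dense}, this defines
$\rho_G$ for every $G\in\M$. Conversely, if $\nu_n^{\arc k_n}\to\rho$, then
$s_{G_n}\to m_\rho$, and $(G_n)$ converges by Lemma \ref{cont}(b). This proves (b).

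By analytic continuation, a law $\mu$ satisfies \eqref{LK} if and only if
$c_\mu=\vfi_G$ near $0$. By \eqref{defc}, this means that $m_\mu(x)$ solves
\eqref{master} for small $x$, i.e.\ that $m_\mu=m_{\rho_G}$ near $0$. By Lemma
\ref{stieltjes}(a), it means that $\mu=\rho_G$. This proves (a).

From (a) and \eqref{add} we get $\rho_{G+G'}=\rho_G\arc\rho_{G'}$, so
$\rho_G=\rho_{G/k}^{\arc k}$ is infinitely divisible. Conversely, an infinitely
divisible law is the limit of a constant sequence $\nu_k^{\arc k}$, so by (b) it is
some $\rho_G$. The map is injective because $\rho_G$ determines $\vfi_G$ near $0$.
It is continuous by Lemmas \ref{cont}(a) and \ref{stieltjes}(c). Finally, if
$\rho_{G_n}$ tends to a law $\rho$, then by Lemma \ref{cont}(b) $G_n$ tends to some
$G$, and $\rho=\rho_G$. So the image is closed and the inverse map is continuous.
\end{proof}

\begin{rmq}
{\rm The measure $G$ is called the \emph{L\'evy measure} of $\rho_G$. Its uniqueness
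has to be understood among symmetric measures, since the integrand in \eqref{LK} is
even in $t$.}
\end{rmq}

\section{The rectangular Bercovici-Pata bijection}\label{secBP}

The bijection of \cite{BG07} is defined by $\La_\la(\mu_G)=\rho_G$.

\begin{Th}\label{thBP}
The map $\La_\la$ is a homeomorphism from the symmetric $*$-infinitely divisible
laws onto the $\arc$-infinitely divisible laws, and
$$\La_\la(\mu*\mu')=\La_\la(\mu)\arc\La_\la(\mu').$$
For laws $\nu_n$ and integers $k_n\to\infty$, the sequence $\nu_n^{*k_n}$ converges
if and only if $\nu_n^{\arc k_n}$ does. The limit $\mu$ of the former is then
$*$-infinitely divisible, and the limit of the latter is $\La_\la(\mu)$.
\end{Th}

\begin{proof}
Compare parts (c) and (b) of Theorem \ref{thLK} with statements (i) and (ii) of
section \ref{classical}.
\end{proof}

\section{The matricial model}\label{secmat}

Let $1\le d\le d'$. For a complex $d\times d'$ matrix $A$, denote by
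$\tilde\mu_{|A|}$ the symmetrization of the uniform measure on its $d$ singular
values, and put
$$m_A(x)=m_{\tilde\mu_{|A|}}(x)=\frac1d\Tr f(xAA^*).$$
For $\mu=\mu_G$, the model of \cite{BG07} is the distribution $\mathbb P^\mu_{d,d'}$
of a random $d\times d'$ matrix $M$ such that, for all $A$,
\begin{equation}\label{fourier}
\E\,e^{i\Re\Tr A^*M}=\exp\big(d\,\E\,\psi_G(\Re\,u^*Av)\big),
\end{equation}
where $u,v$ are independent and uniform on the unit spheres of $\C^d$ and $\C^{d'}$.
Its existence will come out of the proof, and
$\mathbb P^\mu_{d,d'}*\mathbb P^{\mu'}_{d,d'}=\mathbb P^{\mu*\mu'}_{d,d'}$ is clear
from \eqref{fourier}.

\begin{Th}\label{thmat}
Let $\mu=\mu_G$ and let $M$ have distribution $\mathbb P^\mu_{d,d'}$. For all $x>0$,
\begin{equation}\label{bound}
\E|m_M(x)-s_G(x)|\le\eps+4\vfi_G(x\eps),\quad\text{where }\
\eps=\Big|\frac d{d'}-\la\Big|+\frac{5\big(1+\sqrt{\vfi_G(x)}\big)}{\sqrt d}.
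\end{equation}
Consequently, when $d\to\infty$ and $d/d'\to\la\in[0,1]$, the law $\tilde\mu_{|M|}$
converges in probability to $\La_\la(\mu)$.
\end{Th}

We first describe the effect of a rank-one perturbation, then prove \eqref{bound}
for sums of rank-one matrices, and then pass to the limit. Put $\sigma(A)=m_A(1)$ and
$$R=(I+AA^*)^{-1},\qquad R'=(I+A^*A)^{-1},\qquad B=B(A)=A^*R=R'A^*.$$
Then
\begin{equation}\label{traces}
\Tr AB=d\sigma(A),\qquad \Tr R=d-d\sigma(A),\qquad \Tr R'=d'-d\sigma(A),
\end{equation}
and
$$K(A):=\begin{pmatrix}I&A\\-A^*&I\end{pmatrix}^{-1}
=\begin{pmatrix}R&-B^*\\B&R'\end{pmatrix}.$$
The matrix being inverted is the identity plus a skew-Hermitian matrix, so
$\|K(A)\|\le1$, and in particular $\|B\|\le1$.

\begin{lem}\label{rankone}
Let $u\in\C^d$ and $v\in\C^{d'}$ be unit vectors, let $t\in\R$, and put $a=u^*Ru$,
$b=v^*R'v$, $\beta=v^*Bu$.
\begin{itemize}
\item[(a)] We have $d\,|\sigma(A+tuv^*)-\sigma(A)|\le\min(|t|,2)$.
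\item[(b)] Let $F$ be the mean of $\Re\big(t\,v^*B(A+tuv^*)u\big)$ when $u$ is
replaced by $e^{i\theta}u$, with $\theta$ uniform on $[0,2\pi]$. Then $0\le F\le1$ and
$$|F-f(t^2ab)|\le3f(t^2|\beta|^2).$$
\end{itemize}
\end{lem}

\begin{proof}
We may assume $t\ne0$. View $u$ and $v$ as orthogonal unit vectors of
$\C^d\oplus\C^{d'}$, and put $K=K(A)$, $K_t=K(A+tuv^*)$. The resolvent identity is
\begin{equation}\label{res}
K_t=K-tK(uv^*-vu^*)K_t.
\end{equation}
So $K_t-K$ has rank at most $2$ and norm at most $\min(|t|,2)$. As
$\Tr K=d+d'-2d\sigma(A)$, (a) follows.

Let $X=v^*K_tu=v^*B(A+tuv^*)u$ and $Y=u^*K_tu$. Since $u^*Kv=-\bar\beta$, identity
\eqref{res} gives
$$(1+t\beta)X-tbY=\beta,\qquad taX+(1+t\bar\beta)Y=a.$$
With $p=t^2|\beta|^2$ and $q=t^2ab>0$, we obtain
$$tX=\frac{t\beta+p+q}{|1+t\beta|^2+q},\qquad
\Re(tX)=\frac12+\frac{p+q-1}{2\,(1+p+q+2t\Re\beta)}.$$
Rotating $u$ rotates $\beta$ and leaves $a,b$ unchanged. The mean of
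$(\alpha+\gamma\cos\theta)^{-1}$ is $(\alpha^2-\gamma^2)^{-1/2}$ when
$\alpha>|\gamma|$, so
$$F=\frac12+\frac{p+q-1}{2\sqrt D},\qquad D=(1+p+q)^2-4p=(p+q-1)^2+4q.$$
Hence $0\le F\le1$. Regard $F$ as a function of $p$, with $q$ fixed. Its value at
$p=0$ is $f(q)$. Since $D\ge4q$ and $D\ge(1-p)^2$, on $[0,1/2]$ we have
$$0\le\frac{\partial F}{\partial p}=\frac{2q}{D^{3/2}}\le\frac1{2\sqrt D}\le1.$$
So $|F-f(q)|$ is at most $p$ if $p\le1/2$, and at most $1$ in any case. Both cases
give $|F-f(q)|\le3f(p)$.
\end{proof}

Here is the second estimate. It uses two standard facts. The first is the
Efron-Stein inequality \cite[Section 3.1]{BLM13}: if $Z$ is a bounded function of
$N$ independent variables, and $Z_j$ is a function of all of them but the $j$-th,
then $\Var Z\le\sum_j\E(Z-Z_j)^2$. The second is that, for $u$ uniform on the unit
sphere of $\C^d$ and $0\le Q\le I$,
\begin{equation}\label{sphere}
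\E\,uu^*=\frac Id,\qquad
\Var(u^*Qu)=\frac{\frac1d\Tr Q^2-(\frac1d\Tr Q)^2}{d+1}\le\frac1{4d}.
\end{equation}

\begin{propo}\label{prsum}
Let $M=\sum_{j=1}^Nt_ju_jv_j^*$, where all variables are independent, the $t_j$ have
a common law $\nu$, and the $u_j,v_j$ are uniform on the unit spheres of
$\C^d,\C^{d'}$. Then \eqref{bound} holds with $G=\frac Ndf(t^2)\nu$.
\end{propo}

\begin{proof}
Write $\vfi=\vfi_G$, so that $\vfi(y)=\frac Nd\E f(yt_1^2)$. Multiplying the $t_j$ by
$\sqrt x$ replaces $\vfi$ by $\vfi(x\,\cdot)$, so we may assume $x=1$. Put
$s=\E\,\sigma(M)$.

\emph{Step 1: concentration.} Apply the Efron-Stein inequality with
$Z_j=\sigma(M-t_ju_jv_j^*)$. Lemma \ref{rankone}(a) and the bound
$\min(t^2,4)\le5f(t^2)$ give
\begin{equation}\label{var}
\Var\sigma(M)\le\frac{5N}{d^2}\,\E f(t_1^2)=\frac{5\vfi(1)}d.
\end{equation}

\emph{Step 2: the equation for the mean.} By \eqref{traces},
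$$\sigma(M)=\frac1d\sum_{j=1}^N\Re\big(t_j\,v_j^*B(M)u_j\big).$$
Conditionally on $t_1,\dots,t_N$, each term is bounded, and the distribution of $u_j$
is invariant under $u_j\mapsto e^{i\theta}u_j$. So in the expectation we may replace
the $j$-th term by its mean $F_j\in[0,1]$ over the phase of $u_j$. The $F_j$ have the
same distribution, whence $s=\frac Nd\E F_1$.

Let $a,b,\beta$ be the quantities of Lemma \ref{rankone} for $A=M-t_1u_1v_1^*$,
$u=u_1$ and $v=v_1$. They are independent of $t_1$. Integrating Lemma
\ref{rankone}(b), first in $t_1$, we get
$$|s-\E\,\vfi(ab)|\le3\,\E\,\vfi(|\beta|^2).$$
By \eqref{concave} and Jensen's inequality,
\begin{equation}\label{approx}
|s-\vfi(\tau(s))|\le3\,\vfi\big(\E|\beta|^2\big)+\vfi\big(\E|ab-\tau(s)|\big).
\end{equation}

\emph{Step 3: the two errors.} Since $A,u_1,v_1$ are independent, \eqref{sphere} gives
$$\E|\beta|^2=\frac{\E\Tr B^*B}{dd'}\le\frac1{d'}\le\eps.$$
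By \eqref{traces} and \eqref{sphere}, conditionally on $A$, the variables $a$ and $b$
have means $1-\sigma(A)$ and $1-\frac d{d'}\sigma(A)$, and standard deviations at
most $1/(2\sqrt d)$. By Lemma \ref{rankone}(a) and \eqref{var},
$\E|\sigma(A)-s|\le2/d+\sqrt{5\vfi(1)/d}$. As $a$, $b$, $1-s$ and $1-\la s$ lie in
$[0,1]$,
\begin{align*}
\E|ab-\tau(s)|&\le\E|a-(1-s)|+\E|b-(1-\la s)|\\
&\le\frac1{\sqrt d}+\frac4d+2\sqrt{\frac{5\vfi(1)}d}+\Big|\frac d{d'}-\la\Big|\le\eps.
\end{align*}
Now \eqref{approx} and \eqref{stab} give $|s-s_G(1)|\le4\vfi(\eps)$, while \eqref{var}
gives $\E|\sigma(M)-s|\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmat}]
Fix $d,d'$. By \eqref{dense}, choose laws $\nu_k$ with $G_k=kf(t^2)\nu_k\to G$. Let
$M_k$ be the matrix of Proposition \ref{prsum} for $\nu=\nu_k$ and $N=kd$. It satisfies
\eqref{bound} with $G_k$ in place of $G$, and
$$\E\,e^{i\Re\Tr A^*M_k}=\Big(1+\frac1k\,\E\,\psi_{G_k}(\Re\,u^*Av)\Big)^{kd}.$$
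We have $\psi_{G_k}\to\psi_G$ pointwise and
$|\psi_{G_k}(\xi)|\le(2+\xi^2/2)\,G_k(\R)$. By dominated convergence, the expression
above tends to the right side of \eqref{fourier}, which is continuous in $A$. By
L\'evy's continuity theorem, $\mathbb P^\mu_{d,d'}$ exists and is the limit in
distribution of $M_k$.

The function $A\mapsto m_A(x)$ is bounded and continuous, and $s_{G_k}(x)\to s_G(x)$
by Lemma \ref{cont}(a). Also $\vfi_{G_k}\to\vfi_G$ locally uniformly, because these
functions are monotone and the limit is continuous. Letting $k\to\infty$, we obtain
\eqref{bound} for $M$.

Now let $d\to\infty$ and $d/d'\to\la$, the matrices being defined on one probability
space. Then $\eps\to0$, so for each $x>0$, $m_M(x)$ tends in probability to
$s_G(x)=m_{\rho_G}(x)$. Every subsequence has a further subsequence along which,
almost surely, this convergence holds for all rational $x>0$, hence for all $x>0$ by
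monotonicity and continuity of the limit. Along it, $\tilde\mu_{|M|}\to\rho_G$ almost
surely by Lemma \ref{stieltjes}. This is convergence in probability to
$\rho_G=\La_\la(\mu)$.
\end{proof}

\begin{rmq}
{\rm The proof makes no distinction for $\la=0$, a case which is announced in
\cite{BG07} but not written out there. For the standard Gaussian law we have
$G=\delta_0$ and $\vfi_G(y)=y$, and \eqref{master} is the Marchenko-Pastur equation
$s=x(1-s)(1-\la s)$.}
\end{rmq}

\section{Poisson laws and sums of rank-one matrices}\label{secrank}

The symmetric Poisson law with parameter $c>0$ is $\mu_G$ for
$G=\frac c4(\delta_1+\delta_{-1})$. Proposition \ref{prsum} also contains the last
result of \cite{BG07}.

\begin{propo}
Let the $u_j,v_j$ be independent and uniform on the unit spheres of $\C^d,\C^{d'}$,
with $d\le d'$. When $d\to\infty$, $d/d'\to\la$ and $N/d\to c$, the symmetrized
singular law of $\sum_{j=1}^Nu_jv_j^*$ converges in probability to the image under
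$\La_\la$ of the symmetric Poisson law with parameter $c$.
\end{propo}

\begin{proof}
Multiplying the terms by independent random signs does not change the distribution
of the sum. So Proposition \ref{prsum} applies with
$\nu=\frac12(\delta_1+\delta_{-1})$, and its measure
$\frac N{4d}(\delta_1+\delta_{-1})$ tends to $\frac c4(\delta_1+\delta_{-1})$. We
conclude by Lemma \ref{cont}(a) and the last paragraph of the proof of Theorem
\ref{thmat}.
\end{proof}

\end{document}
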